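\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\newcommand{\cL}{\mathcal L}\newcommand{\cK}{\mathcal K}\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}\newcommand{\fdem}{\hfill$\Box$}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf STABLE LAWS}
\centerline{\bf AND PRODUCTS OF ARBITRARY INVERTIBLE RANDOM MATRICES}
\bigskip

{\bf Summary}

We consider products $X^{(n)}=X_n\cdots X_1$ of independent identically distributed invertible matrices whose logarithmic tails vary regularly with index $\alpha<2$. No positivity, irreducibility or proximality is assumed. We prove that $\ln\|X^{(n)}\|$, suitably normalized, converges in distribution, and we identify the limit. It is a last passage time for a stable L\'evy process, in which the allowed paths are determined by the multiplication of two-sided ideals in the algebra spanned by the walk. The ideals record the cancellations between large factors. The limit is a stable law in the strongly irreducible case, and also when $\alpha>1$ and the top Lyapunov exponent is simple. Entries, singular values and the spectral radius are treated as well.

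\bigskip
{\bf I. STATEMENT OF THE RESULT}

Let $(X_n)_{n\ge1}$ be i.i.d. random variables in $GL_q(\R)$ with law $\mu$. We use the Euclidean operator norm and set
$$X^{(s,t)}=X_t\cdots X_{s+1},\qquad X^{(n)}=X^{(0,n)},\qquad N(g)=\ln\max(\|g\|,\|g^{-1}\|).$$
We study $\ln\psi(X^{(n)})$, where $\psi$ is a seminorm on matrices, such as $\|g\|$, $\|gx\|$ or $|\langle y,gx\rangle|$.

Let $G$ be the Zariski closure in $GL_q(\R)$ of the semigroup generated by the support of $\mu$. It is a group, and its identity component $G^\circ$ has finite index. We call $\mu$ {\bf aperiodic} if $G=G^\circ$ and $\mu$ is not carried by a coset of a proper normal algebraic subgroup of $G$.

The linear span $A$ of $G^\circ$ is an algebra. Its unit ball is denoted by $A_1$, and ``ideal'' will mean two-sided ideal of $A$. Let $V_1,\dots,V_m$ be the simple $A$-modules, that is, the distinct composition factors of $\R^q$ under $G^\circ$. The indices $i=1,\dots,m$ are called {\bf types}. We fix a Euclidean norm on $V_i$ and write $\|a\|_i$ for the operator norm of $a\in A$ on $V_i$. There is a smallest ideal $K_i$ acting non-trivially on $V_i$ (Lemma II.1).

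A large matrix may have different sizes in different ideals. A {\bf profile} is a family $p=(I_j,w_j)_{1\le j\le d}$, where the $I_j$ are ideals with sum $A$ and the $w_j$ are real numbers. We set
$$|p|=\max_j|w_j|,\qquad p/u=(I_j,w_j/u)_j,\qquad \omega_i(p)=\max\{w_j: I_j\supset K_i\}.$$
Let $\|\psi\|_E$ be the supremum of $\psi$ on the unit ball of a subspace $E$. For $g\in G$, set
$$\psi[g]=\sup_{a,b\in A_1}\psi(agb),\qquad \psi[g,p]=\max_j e^{w_j}\|\psi\|_{gI_j}.$$
The second quantity depends on $g$ only through its coset modulo $G^\circ$.

Fix $0<\alpha<2$ and a slowly varying function $L$. Put $h(u)=u^{-\alpha}L(u)$ and choose $a_n\to+\infty$ with $nh(a_n)\to1$. Our hypotheses concern the single matrix $X_1$.

{\it (i)} $\P[N(X_1)>u]=O(h(u))$ as $u\to+\infty$.

{\it (ii)} There is a random profile $P_1$, defined jointly with $X_1$, whose ideals take countably many values and which is regularly varying. This means that, for a non-zero measure $\Lambda$ on $\{|p|>0\}$, finite on each $\{|p|>\eps\}$,
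$$\lim_{u\to+\infty}h(u)^{-1}\,\E[f(P_1/u)]=\int f\,d\Lambda$$
for all bounded continuous $f$ vanishing on some set $\{|p|\le\eps\}$. The ideals carry the discrete topology.

{\it (iii)} This profile describes the size of $X_1$: with the convention $\ln(0/0)=0$,
$$\sup_\psi\ \P\Big[\,\Big|\ln\frac{\psi[X_1]}{\psi[X_1,P_1]}\Big|>u\Big]=o(h(u)).$$

The supremum in {\it (iii)} stands outside the probability. It suffices to take it over moduli of linear forms, because every seminorm is, up to a factor depending only on $q$, a maximum of $q^2$ such moduli.

We now describe the limit. Let $\bar\Lambda$ be the average of the images of $\Lambda$ under the conjugations $I\mapsto g^{-1}Ig$, $g\in G/G^\circ$. Let $\Pi$ be a Poisson process of points $(t,p)$, $0<t<1$, with intensity $dt\otimes\bar\Lambda$. Put $\chi(x)=0$, $x1_{[|x|\le1]}$ or $x$ according as $\alpha<1$, $\alpha=1$ or $\alpha>1$. Then
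$$Z_i(t)=\lim_{\eps\to0}\Big(\sum_{(s,p)\in\Pi,\ s\le t,\ |p|>\eps}\omega_i(p)-t\int_{|p|>\eps}\chi(\omega_i(p))\,d\bar\Lambda(p)\Big)$$
defines an $\alpha$-stable L\'evy process $Z$ in $\R^m$, possibly degenerate.

Let $\psi$ be non-zero on $A$. A type $i$ is {\bf visible} if $\psi$ is non-zero on $K_i$. Given numbers $\beta_i\in[-\infty,0]$, a visible type is {\bf active} if $\beta_i>-\infty$, and we then set $Z^\beta_i(t)=Z_i(t)+\beta_it$.

A {\bf path} consists of times $0=t_0<t_1<\dots<t_{k+1}=1$ with $k\ge0$, active types $i_0,\dots,i_k$, and steps $(J_l,v_l)$, $1\le l\le k$. If $(t_l,p)\in\Pi$ for some $p$, the step is one of the pairs $(I_j,w_j)$ of $p$. Otherwise it is $(A,0)$. The path is {\bf admissible} if $\psi$ is non-zero on the ideal
$$K_{i_k}J_kK_{i_{k-1}}\cdots K_{i_1}J_1K_{i_0}.$$
The last passage time $\cL_\psi$ is the supremum of the weights of the admissible paths:
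$$\cL_\psi=\sup\Big\{\sum_{l=0}^k\big(Z^\beta_{i_l}(t_{l+1}-)-Z^\beta_{i_l}(t_l)\big)+\sum_{l=1}^kv_l\Big\}.$$
We shall see that paths with $k<q$ suffice, so that $\cL_\psi$ is finite.

{\bf Theorem I.} {\it Assume (i)--(iii). There are real numbers $b_{n,i}$, equal to $0$ if $\alpha<1$ and of the form $n\lambda_i$ if $\alpha>1$, with the following property.

Let $\psi(g)=\|gb\|$ for a non-zero matrix $b$, or, if $\mu$ is aperiodic, let $\psi$ be any seminorm which is non-zero on $A$. Set
$$b_n=\max\{b_{n,i}: i\ \mbox{visible}\},\qquad \beta_i=\lim_n\,(b_{n,i}-b_n)/a_n\quad(i\ \mbox{visible}).$$
These limits exist if $\alpha\ne1$. If $\alpha=1$, we let $n$ run through any subsequence along which they exist. Then
$$\frac1{a_n}\big(\ln\psi(X^{(n)})-b_n\big)\ \longrightarrow\ \cL_\psi\quad\mbox{in distribution},$$
jointly for any finite family of such seminorms.

If $\mu$ is aperiodic, the logarithm of the spectral radius of $X^{(n)}$, normalized like that of the norm, converges in distribution to $\max_i(Z_i(1)+\beta_i)$.}

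For $q=1$ this is the classical theorem on sums of i.i.d. variables. Proposition V.1 shows that in the strongly irreducible case {\it (ii)} and {\it (iii)} follow from the regular variation of $\ln\|X_1\|$, and that the limit is $Z_1(1)$. It also checks the hypotheses for two classes of reducible matrices, and shows that every functional $\cL_\psi$ with $\alpha<1$ occurs. Some condition of the kind {\it (iii)} is necessary: joint regular variation of the logarithms of the entries neither determines the limit nor ensures that there is one (\S V.3).

{\bf Corollary I.} {\it (a) Assume (i)--(iii) with $\alpha>1$. If the top Lyapunov exponent $\lambda$ is simple, then $(\ln\|X^{(n)}\|-n\lambda)/a_n$ converges to an $\alpha$-stable law, possibly degenerate.

(b) Let $X_1=\Phi(\xi_1,\dots,\xi_s)$, where $\Phi$ is any matrix of Laurent polynomials whose determinant is a non-zero monomial. Assume that the $\xi_r$ are independent non-zero real variables, and that the ratios $\P[\pm\ln|\xi_r|>u]/h(u)$ have finite limits, not all zero. Then (i)--(iii) hold. If $\alpha\ne1$, the vector of the logarithms of the singular values of $X^{(n)}$, centred and divided by $a_n$, converges in distribution.}

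Part (b) covers, for instance, triangular matrices with independent entries of arbitrary signs, and products of independent elementary matrices in any prescribed pattern.

Hennion and Herv\'e \cite{HH} obtained stable limits for non-negative matrices whose products become strictly positive. Mei and Liu \cite{ML} added a local theorem and a rate. P\'eneau \cite{Pe} treated strongly irreducible proximal matrices. Without irreducibility, the law of large numbers is due to Furstenberg and Kifer \cite{FK} and Hennion \cite{He}. Barrientos and Malicet \cite{BM} proved Gaussian theorems under an exponential moment when the top exponent is simple. To our knowledge, the heavy-tailed reducible case had been studied only for the affine group of the line \cite{RS,BI,IPS}, where suprema of stable and Poisson processes already appear. Theorem I does not cover singular matrices or the Gaussian index $\alpha=2$. In its own setting, \cite{Pe} also assumes less than {\it (i)} about $X_1^{-1}$.

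The spectral method of \cite{HH} needs a contracting projective action, which we do not have. Instead we expand $X^{(n)}$ in powers of the radical of $A$. This gives an upper bound, and the difficulty is to show that the terms do not cancel. Section II provides two tools for that: a few consecutive factors act like a generic element of $A$, and generic elements can extract the ideals $K_i$ from a product with a loss that does not accumulate. Section III deals with the simple modules. Section IV shows, under {\it (i)} alone, that the product is governed by its largest factors and its action on the $V_i$, and deduces Theorem I. The reduction to the largest weights is analogous to the one made by Hambly and Martin \cite{HM} in lattice percolation.

We write $o_P(a_n)$ and $O_P(a_n)$ for variables which, divided by $a_n$, tend to $0$ in probability or are tight. The letter $C$ denotes constants.

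\bigskip
{\bf II. ABSENCE OF CANCELLATION}

{\bf II.1. Preliminaries.} The radical $R$ of $A$ satisfies $R^q=0$. By Wedderburn's principal theorem,
$$A=S_1\oplus\dots\oplus S_m\oplus R,$$
where the $S_i$ are simple algebras whose units $e_i$ are orthogonal idempotents with sum $1$. The projection $\pi_i:A\to S_i$ is a homomorphism, and $\|\pi_i(a)\|$ is comparable to $\|a\|_i$. We identify $S_i$ with a matrix algebra over a division algebra, and let $f_i$ be its first diagonal matrix unit.

{\bf Lemma II.1.} {\it (a) Every ideal $I$ with $\pi_i(I)\ne0$ contains $K_i=Ae_iA=Af_iA$. Moreover $K_i^2=K_i$ and $\sum_iK_i=A$.

(b) The ideal $K_jIK_i$ equals $K_i$ if $j=i$ and $\pi_i(I)\neq0$. Otherwise it is contained in $R$.

(c) For $a\in A$ there are $u,v\in S_i$, of norms at most $C$, such that $uav\in\|a\|_if_i+f_iRf_i$.}

{\bf Proof.} If $\pi_i(I)\ne0$, some $a\in I$ has $\pi_i(a)=e_i$. Then $e_iae_i\in e_i+e_iRe_i$ is invertible in $e_iAe_i$, so $e_i\in I$. This gives (a) and the first case of (b). In the other cases all the $\pi_l$ vanish on $K_jIK_i$. For (c), choose $u\in f_iS_i$ and $v\in S_if_i$ which move the largest entry of $\pi_i(a)$ to the first diagonal position and normalize it. \fdem

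By (b), a step with $i_{l-1}=i_l=i$ and $J_l\supset K_i$ can be deleted from a path without changing its ideal or lowering its weight. Each other step contributes a factor contained in $R$. Hence paths with $k<q$ suffice to define $\cL_\psi$.

{\bf II.2. A deterministic lower bound.} Let $\psi$ be a seminorm on $A$ which vanishes on an ideal $\cK$. The quotient norm $|a|={\rm dist}(a,\cK)$ is submultiplicative. Given $g_1,\dots,g_k,B_0,\dots,B_k\in A$ and types ${\bf i}=(i_0,\dots,i_k)$, set
$$F=\sup\big\{\psi\big((a'_kB_ka_k)\,g_k\cdots(a'_1B_1a_1)\,g_1\,(a'_0B_0a_0)\big): a_l,a'_l\in A_1\big\},$$
$$Q({\bf i})=\sup\big\{\psi(c_kg_k\cdots c_1g_1c_0): c_l\in K_{i_l}\cap A_1\big\}.$$

{\bf Lemma II.2.} {\it If $\rho\ge1$ and $|B_l|\le\rho\|B_l\|_{i_l}$ for all $l$, then
$$Q({\bf i})\prod_l\|B_l\|_{i_l}\le C_k\,\rho^{q^2}F,$$
where $C_k$ depends only on $A$ and $k$.}

The point is that the exponent of $\rho$ does not depend on $k$.

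{\bf Proof.} We may assume that all $\|B_l\|_{i_l}$ are non-zero. An element of $K_i\cap A_1$ is a sum of boundedly many terms $x'f_ix$ with $x,x'\in A$ bounded. It is thus enough to bound $\psi(y)$ for
$$y=(x'_kf_{i_k}x_k)\,g_k\cdots g_1\,(x'_0f_{i_0}x_0),\qquad x_l,x'_l\in A_1.$$
Lemma II.1(c) gives $u_lB_lv_l=\|B_l\|_{i_l}(f_{i_l}+r_l)$, with $r_l\in f_{i_l}Rf_{i_l}$ and $|r_l|\le C\rho$. Put $s_l=\sum_{1\le j<q}(-r_l)^j\in R$. Then $|s_l|\le C\rho^q$ and
$$f_{i_l}=(f_{i_l}+s_l)\,u_lB_lv_l\,/\,\|B_l\|_{i_l}.$$
Substitute this in $y$ and expand the sums $f_{i_l}+s_l$. The terms with at least $q$ factors $s_l$ vanish. In the others, replace each $s_l$ by an element of $s_l+\cK$ of minimal norm, which does not change the value of $\psi$. On each term, $\psi$ is then at most $C_k\rho^{q^2}F/\prod_l\|B_l\|_{i_l}$. \fdem

{\bf II.3. Short products are generic.} We shall use the following remark several times. If $Y(x)$ is a random continuous function on a compact metric space, then $x\mapsto\P[|Y(x)|\le\eps]$ is upper semicontinuous for each $\eps\ge0$. It therefore attains its supremum, and
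$$\lim_{\eps\to0}\sup_x\P[|Y(x)|\le\eps]=\sup_x\P[Y(x)=0].\eqno(1)$$
The next theorem is a qualitative non-concentration statement for arbitrary groups. For semisimple groups, escape from subvarieties is known with exponential rates \cite{Ao,BB}.

{\bf Theorem II.1.} {\it Let $\mu$ be aperiodic. For every $\delta>0$ there are $\ell\ge1$ and $\eps>0$ such that every seminorm $\psi$ satisfies $\P[\psi(X^{(\ell)})<\eps\|\psi\|_A]\le\delta$.}

{\bf Proof.} {\it Step 1. For each $s$ there are $l$ and $c>0$ such that $\P[\Phi(X^{(l)})=0]\le1-c$ for every non-zero polynomial function $\Phi$ of degree at most $s$ on $G$.}

Let $T$ be the support of $\mu$, and let $E_l$ be the space of polynomial functions of degree at most $s$ on $G$ which vanish on $T^l$. For $g\in T$, the maps $\Phi\mapsto\Phi(g\,\cdot)$ and $\Phi\mapsto\Phi(\cdot\,g)$ inject $E_{l+1}$ into $E_l$. The dimensions are eventually constant, so these maps are bijective for large $l$.

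Let $H$ be the stabilizer of $E_l$ in $G$ for left translations. It is an algebraic subgroup. The right bijections commute with left translations, so $H$ does not depend on large $l$. The left bijections then give $g^{-1}g'\in H$ and $g^{-1}Hg\subset H$ for $g,g'\in T$. Thus $H$ is normal and $T$ lies in one of its cosets. By aperiodicity $H=G$, whence $E_l=0$. Upper semicontinuity on the unit sphere provides $c$.

{\it Step 2.} Let $u_{k,r}$ be the supremum of $\P[X^{(k)}\in V]$ over the subspaces $V\subset A$ of dimension at most $r$. Conditioning on the last factor shows that $u_{k,r}$ decreases with $k$, to a limit $u_r$. We claim that $u_r=0$ for $r<\dim A$.

Otherwise, take the least $r$ with $u=u_r>0$. Let $\cV_k$ be the set of $r$-dimensional $V$ such that $\P[X^{(k)}\in V]\ge u/2$. Their pairwise intersections have probability at most $u_{k,r-1}\to0$. Hence $\cV_k$ has at most $s=\lceil4/u\rceil$ elements for large $k$.

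Take $l$ from Step 1, and $r$-dimensional subspaces $W_k$ with $\P[X^{(k+l)}\in W_k]\to u$. Put $Y=X^{(k,k+l)}$. The variable $\P[X^{(k)}\in Y^{-1}W_k\mid Y]$ is at most $u+o(1)$, and its mean tends to $u$. It follows that $\P[Y^{-1}W_k\in\cV_k]\to1$.

Choose $g_V\in V\cap G$ for $V\in\cV_k$, and a non-zero linear form $\varphi_k$ on $A$ vanishing on $W_k$. The polynomial
$$\Phi_k(g)=\prod_{V\in\cV_k}\varphi_k(gg_V)$$
is non-zero on $G$, because $G$ spans $A$ and is an irreducible variety. But $\P[\Phi_k(Y)=0]\to1$, which contradicts Step 1.

{\it Step 3.} Choose $\ell$ with $u_{\ell,\dim A-1}<\delta$, and apply (1) to the linear forms of norm one on $A$. By the Hahn--Banach theorem, $\psi$ dominates on $A$ the modulus of a form of norm $\|\psi\|_A$. \fdem

\bigskip
{\bf III. THE SIMPLE MODULES}

In this section the $g_k$ are i.i.d. invertible matrices satisfying {\it (i)}, whose law is strongly irreducible: its support preserves no finite union of proper non-zero subspaces. The defect
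$$D(s,t)=\sum_{s<k\le t}\ln\|g_k\|-\ln\|g^{(s,t)}\|$$
is non-negative and superadditive. Comparing the norm with this sum through a gain of moments is the idea of P\'eneau \cite{Pe}, and dyadic decompositions of a defect are used in \cite{MS}. We need a uniform version without proximality, which has a short direct proof.

{\bf Lemma III.1.} {\it Let $\Delta_n=\ln\|g^{(n)}\|+\ln\|g^{(n,2n)}\|-\ln\|g^{(2n)}\|$. Then $\E[\Delta_n^p]=o(a_n^p)$ for $0<p<2\alpha$.}

{\bf Proof.} We use a classical consequence of strong irreducibility which needs no moment (\cite{BL}, Theorem III.3.1, applied to the transposes). Almost surely, all limit points of $g^{(n)}/\|g^{(n)}\|$ have the same kernel, and a given $x\ne0$ belongs to it with probability $0$.

Hence $\theta(x)=\inf_n\|g^{(n)}x\|/\|g^{(n)}\|$ is a.s. positive. It is Lipschitz in $x$, so (1) shows that the variables $-\ln\theta(x)$, $\|x\|=1$, form a tight family. Fix $c>0$ with $\P[\theta(x)<e^{-c}]\le1/2$ for all unit vectors $x$.

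Set $\sigma_0=0$ and $x_j=g^{(\sigma_j)}x/\|g^{(\sigma_j)}x\|$, and let $\sigma_{j+1}$ be the first $t>\sigma_j$ with $\|g^{(\sigma_j,t)}x_j\|<e^{-c}\|g^{(\sigma_j,t)}\|$. By the strong Markov property, the number $\nu$ of finite $\sigma_j$, $j\ge1$, satisfies $\P[\nu\ge k]\le2^{-k}$. At $t=\sigma_{j+1}$ we still have $\|g^{(\sigma_j,t)}x_j\|\ge e^{-c-2N(g_t)}\|g^{(\sigma_j,t)}\|$. Multiplying over the successive intervals gives
$$\ln\|g^{(n)}\|-\ln\|g^{(n)}x\|\le(\nu+1)\big(c+2\max_{k\le n}N(g_k)\big).$$

Now $\Delta_n\le\ln\|g^{(n,2n)}\|-\ln\|g^{(n,2n)}x\|$, where $x$ is the normalized image of a vector most expanded by $g^{(n)}$. This $x$ is independent of $g^{(n,2n)}$. Thus $(\Delta_n)$ is tight, and the last bound applies. Transposition exchanges the two halves, so that
$$0\le\Delta_n\le(\nu+\nu'+1)\big(c+2\min(N',N'')\big).$$
Here $\nu,\nu'$ have the above geometric tails, and $N',N''$ are the maxima of $N(g_k)$ over the two halves. These maxima are independent. For $t\ge1$, Potter's bounds give
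$$\P[\min(N',N'')>ta_n]\le(Cnh(ta_n))^2\le C_\eps t^{-2\alpha+\eps}.$$
By H\"older's inequality, $\Delta_n/a_n$ has bounded moments of all orders less than $2\alpha$. It also tends to $0$ in probability. \fdem

{\bf Theorem III.1.} {\it There is a sequence $\delta_n=o(a_n)$, zero if $\alpha<1$ and constant if $\alpha>1$, such that}
$$\max_{0\le s\le t\le n}|D(s,t)-(t-s)\delta_n|=o_P(a_n).$$

{\bf Proof.} Let $2^{J-1}<n\le2^J$. The variable $D(0,2^j)$ is the sum, over $l<j$, of $2^{j-l-1}$ independent copies of $\Delta_{2^l}$. For $p>\alpha$, the sequence $2^{-l/p}a_{2^l}$ grows geometrically.

If $\alpha<1$, take $\alpha<p<\min(1,2\alpha)$. Then
$$\E[D(0,2^J)^p]\le\sum_{l<J}2^{J-l}\E[\Delta_{2^l}^p]=o(a_n^p),$$
and we conclude since $D(s,t)\le D(0,2^J)$.

If $\alpha\ge1$, take $\alpha<p<2$ and put $\bar D_j=\E D(0,2^j)=2^j\sum_{l<j}2^{-l-1}\E\Delta_{2^l}$. The von Bahr--Esseen inequality gives
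$$\|D(0,2^j)-\bar D_j\|_{L^p}\le C\sum_{l<j}2^{(j-l)/p}\|\Delta_{2^l}\|_{L^p}=o(a_{2^j}).$$
With $\delta_n=2^{-J}\bar D_J$, we have $\sum_{j\le J}|\bar D_j-2^j\delta_n|\le\sum_{l<J}\E\Delta_{2^l}=o(a_n)$.

Let $E_j$ be the maximum of $|D-2^j\delta_n|$ over the dyadic intervals of length $2^j$ in $]0,2^J]$. Then
$$\sum_{j\le J}\|E_j\|_{L^p}\le\sum_{j\le J}2^{(J-j)/p}\|D(0,2^j)-\bar D_j\|_{L^p}+o(a_n)=o(a_n).$$
Every interval is a disjoint union of dyadic ones, at most two of each length. Superadditivity gives $D(s,t)\ge(t-s)\delta_n-2\sum_jE_j$. The upper bound follows from this and from $D(s,t)\le D(0,2^J)-D(0,s)-D(t,2^J)$.

Finally, if $\alpha>1$, then $\delta_n$ has a limit $\delta$, and $n(\delta-\delta_n)\le\sum_{l\ge J}2^{J-l}\E\Delta_{2^l}=o(a_n)$. \fdem

\bigskip
{\bf IV. PROOF OF THEOREM I}

{\bf IV.1. Reduction to the largest factors.} Here $\mu$ is aperiodic and satisfies {\it (i)}. Since $G$ is connected, its action on each $V_i$ is strongly irreducible, and Theorem III.1 provides constants $\delta_{n,i}$. Set
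$$\zeta_{k,i}=\ln\|X_k\|_i,\qquad c_{n,i}=a_n\E[\chi(\zeta_{1,i}/a_n)],\qquad b_{n,i}=n(c_{n,i}-\delta_{n,i}),$$
$$Z_{n,i}(t)=\frac1{a_n}\sum_{k\le nt}(\zeta_{k,i}-c_{n,i}).$$
Both $c_{n,i}$ and $b_{n,i}/n$ are $o(a_n)$. Uniformly in $s\le t\le n$,
$$\ln\|X^{(s,t)}\|_i=a_n\big(Z_{n,i}(t/n)-Z_{n,i}(s/n)\big)+\frac{t-s}n\,b_{n,i}+o_P(a_n).\eqno(2)$$
By {\it (i)} and Karamata's theorem, the partial sum processes $Z_n$ are tight for the Skorokhod topology. Fix $\psi$, and let $b_n$ and $\beta_i$ be as in Theorem I.

We measure the size of $X_k$ by $\Theta_k=N(X_k)$. When {\it (ii)} and {\it (iii)} hold, we may also take $\Theta_k=|P_k|$, the pairs $(X_k,P_k)$ being i.i.d. In that case {\it (iii)}, applied to $\|\cdot\|_i$, and Lemma II.1(a) give
$$\P[|\zeta_{1,i}-\omega_i(P_1)|>u]=o(h(u)).\eqno(3)$$
Using also {\it (iii)} for the norm, we see that with either choice, uniformly in $k\le n$,
$$\max(\ln\|X_k\|,\ |\zeta_{k,i}|)\le\Theta_k+o_P(a_n).\eqno(4)$$

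Fix $\eta>0$ and an integer $M\ge2$. The {\bf special times} $T_1<\dots<T_\kappa$ are the grid times $\lfloor jn/M\rfloor$, $0<j<M$, and the times $t\le n$ such that $\Theta_t>\eta a_n$. Put $T_0=0$ and $T_{\kappa+1}=n+1$, and call the intervals $]T_l,T_{l+1}[$ {\bf cells}. Since $\P[\Theta_1>\eta a_n]=O(1/n)$, the variables $\kappa$ and $n/\min_l(T_{l+1}-T_l)$ are tight.

Let $Q({\bf i})$ be defined as in \S II.2 with $g_l=X_{T_l}$, and set
$$\Psi_n=\max_{i_0,\dots,i_\kappa\ {\rm active}}\Big(\ln Q({\bf i})+\sum_{l=0}^\kappa\ln\|X^{(T_l,T_{l+1}-1)}\|_{i_l}\Big).$$

{\bf Theorem IV.1.} {\it For every $\eta>0$,}
$$\lim_{M\to\infty}\limsup_n\ \P\big[\,|\ln\psi(X^{(n)})-\Psi_n|>9q^3\eta a_n\big]=0.$$

{\bf Proof.} {\it Step 1: inserting generic elements.} Given $\delta>0$, take $\ell$ and $\eps$ from Theorem II.1. Write the product over the $l$-th cell as $Y'_lB_lY_l$, where $Y_l$ and $Y'_l$ each consist of $\ell$ factors. Let $F$ be as in \S II.2.

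Conditionally on the set of $t$ with $\Theta_t>\eta a_n$, the $X_t$ are independent, and the laws of $Y_l,Y'_l$ tend in total variation to that of $X^{(\ell)}$. Starting from $\psi(X^{(n)})$, replace these $2\kappa+2$ matrices, one after the other, by a supremum over $A_1$. At each stage the expression is a seminorm in the matrix being replaced, and this seminorm is independent of that matrix. By Theorem II.1, outside conditional probability $(2\kappa+2)(\delta+o(1))$,
$$\eps^{2\kappa+2}F\le\psi(X^{(n)})\le F\prod_l\|Y_l\|\|Y'_l\|.$$
Moreover $\Psi_n=\ln F^*+O_P(1)$, where $F^*$ is the maximum of $Q({\bf i})\prod_l\|B_l\|_{i_l}$ over active types. As $\delta$ can be chosen after $M$, it remains to compare $F$ with $F^*$. Their ratio is unchanged if the factors of each $B_l$ are multiplied by $e^{-b_n/n}$, and we do so from now on.

{\it Step 2: expanding a cell.} By (4), the jumps of $Z_{n,i}$ inside the cells are at most $\eta+o_P(1)$ in modulus. Hence, by tightness and (2), the following holds with probability tending to $1$ as $n\to\infty$ and then $M\to\infty$. For all visible $i$ and all $]s,t]$ inside a block $B_l$,
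$$\Big|\ln\|X^{(s,t)}\|_i-\frac{t-s}n(b_{n,i}-b_n)\Big|\le2\eta a_n,\qquad \ln\|X_t\|\le2\eta a_n.\eqno(5)$$
For $M$ large, this implies $\|B_l\|_i\ge e^{-3\eta a_n}$ for active $i$.

Write $X_t=\sum_i\pi_i(X_t)+r_t$ with $r_t\in R$. A block $B_l=X^{(s,t)}$ is then a sum of at most $Cn^q$ terms
$$\pi_{j_k}(X^{(t_k,t)})\,r_{t_k}\,\pi_{j_{k-1}}(X^{(t_{k-1},t_k-1)})\cdots r_{t_1}\,\pi_{j_0}(X^{(s,t_1-1)}),\qquad 0\le k<q.$$
Such a term belongs to each of $K_{j_0},\dots,K_{j_k}$, and to $R$ if $k\ge1$. There are three cases.

If one of its types is invisible, the term lies in the sum $\cK$ of the $K_j$ with $j$ invisible, an ideal on which $\psi$ vanishes. If all its types are visible and one is active, (5) bounds its norm by $Ce^{4q\eta a_n}$. If all are visible and none is active, its norm is at most $e^{-\gamma_na_n}$ with $\gamma_n\to+\infty$ in probability, because the cell has length of order $n$.

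Since $\ln n=o(a_n)$, we obtain, with $\rho=e^{8q\eta a_n}$,
$$B_l\equiv\sum_{i\ {\rm active}}\big(\pi_i(B_l)+r_{l,i}\big)+z_l\pmod\cK,\eqno(6)$$
where $r_{l,i}\in R\cap K_i$ and $a_n^{-1}\ln\|z_l\|\to-\infty$ in probability. Furthermore, for every active $i$,
$$\|r_{l,i}\|\le\rho\|B_l\|_i,\qquad |B_l|\le\rho\|B_l\|_i.$$

{\it Step 3: comparison.} Lemma II.2 gives $F^*\le C_\kappa\rho^{q^2}F$.

Conversely, insert (6) in $F$ and expand. The terms with at least $q$ factors $r_{l,i}$ vanish. The other terms without a factor $z_l$ contribute at most $C_\kappa\rho^qF^*$.

The terms containing some $z_l$ are negligible compared with $F^*$. Indeed their other factors are at most $e^{O_P(a_n)}$, whereas $F^*\ge e^{-O_P(a_n)}$. To see the latter bound, take an active $i$ and $x,x'\in A$ with $\psi(x'f_ix)>0$. Choose $c_0$, $c_l$ $(0<l<\kappa)$ and $c_\kappa$ proportional to $f_ix$, $f_ig_l^{-1}$ and $x'f_ig_\kappa^{-1}$. This gives $Q(i,\dots,i)\ge C_\kappa^{-1}\prod_l\|g_l^{-1}\|^{-1}$, and {\it (i)} applies.

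Thus $|\ln F-\ln F^*|\le8q^3\eta a_n+O_P(1)$ on the event (5). \fdem

{\bf IV.2. The aperiodic case.} Assume {\it (i)--(iii)} and take $\Theta_k=|P_k|$. The measure $\Lambda$ is homogeneous of degree $-\alpha$. Hence $\Lambda\{|p|=\eta\}=0$, and $n\P[|P_1|>\eta a_n]$ has a positive limit.

As a function of $g_l$, the quantity $Q({\bf i})$ is a seminorm $\psi'$ such that $\psi'[g]=\psi'(g)$. Conditionally on the special times, it is independent of $(X_{T_l},P_{T_l})$. If $|P_{T_l}|>\eta a_n$, then {\it (iii)} allows us to replace $\psi'(X_{T_l})$ by $\psi'[1,P_{T_l}]$, up to a factor $e^{o_P(a_n)}$. At a grid time we replace it by $\|\psi'\|_A$, up to the tight factor $e^{\pm N(X_{T_l})}$. The result is a seminorm of the same kind in each remaining $g_l$, so we can iterate:
$$\ln Q({\bf i})=\max\Big(\sum_lv_l+\ln\theta({\bf i},J_1,\dots,J_\kappa)\Big)+o_P(a_n).$$
Here $(J_l,v_l)$ ranges over the pairs of $P_{T_l}$, or is $(A,0)$ at a grid time, and
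$$\theta({\bf i},J_1,\dots,J_\kappa)=\sup\{\psi(c_\kappa y_\kappa\cdots c_1y_1c_0): c_l\in K_{i_l}\cap A_1,\ y_l\in J_l\cap A_1\}.$$
This number is positive exactly when $\psi$ is non-zero on $K_{i_\kappa}J_\kappa\cdots J_1K_{i_0}$. By {\it (ii)}, the ideals involved are tight in a discrete set. So the finite values of $\ln\theta$ are $O_P(1)$.

By {\it (ii)} and (3), the pair $(P_1,\zeta_1)$ is regularly varying, and its limit measure is the image of $\Lambda$ under $p\mapsto(p,\omega(p))$. The classical point process theorem for i.i.d. regularly varying variables \cite{Re} gives the joint convergence in distribution
$$\Big(\sum_{k\le n}\delta_{(k/n,\,P_k/a_n)},\ Z_n\Big)\longrightarrow(\Pi,Z),$$
where the point processes are restricted to $\{|p|>\eta\}$. By (3), the jumps of $Z_n$ at these points converge to the corresponding jumps of $Z$. Hence the increments of $Z_n$ over the cells converge too.

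With (2), we conclude that $(\Psi_n-b_n)/a_n$ converges in distribution to $\cL_\psi^{\eta,M}$. This is the greatest weight of an admissible path whose steps occur exactly at the times $j/M$ and at the points of $\Pi$ with $|p|>\eta$.

A path which is in type $i$ at time $t$ can be given an extra step at $t$ without changing its weight or its ideal. One uses $(A,0)$, or, at a point of $\Pi$, a pair which realizes $\omega_i(p)$. Also, $Z$ is continuous outside the times of $\Pi$, so steps at such other times can be moved to nearby dyadic times at an arbitrarily small cost. Therefore $\cL_\psi^{\eta,M}$ increases a.s. to $\cL_\psi$ as $\eta\downarrow0$ and $M=2^r\uparrow\infty$.

Theorem IV.1 now gives the stated convergence. Joint convergence follows, since the same pair $(\Pi,Z)$ serves for all $\psi$.

The spectral radius of $X^{(n)}$ is the largest of its spectral radii on the $V_i$. On $V_i$, this radius lies between $|{\rm tr}_{V_i}X^{(n)}|/q$ and $\|X^{(n)}\|_i$. By Lemma II.1(c), the form $a\mapsto{\rm tr}_{V_i}(aX^{(n-\ell)})$ is at least $\|X^{(n-\ell)}\|_i$ at the bounded element $a=vu$. Theorem II.1, applied to the last $\ell$ factors, shows that the logarithm of the spectral radius is $\max_i\ln\|X^{(n)}\|_i+O_P(1)$. We conclude by (2).

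{\bf IV.3. The general case.} As is usual (see \cite{BQ}), we induce on $G^\circ$. Let $n_0=[G:G^\circ]$, let $\tau$ be the first $k\ge1$ with $X^{(k)}\in G^\circ$, and put $Y=X^{(\tau)}$. The walk on $G/G^\circ$ is irreducible with uniform invariant law. Hence $\tau$ has an exponential tail and mean $n_0$, and each coset is visited once on average at the times $0,\dots,\tau-1$. The products of elements of the support of $\mu$ which fall in $G^\circ$ are Zariski dense in it. So the group attached to $Y$ is $G^\circ$.

{\bf Lemma IV.1.} {\it $Y$ satisfies (i)--(iii), with the measure $n_0\bar\Lambda$.}

{\bf Proof.} Put $\Theta_k=N(X_k)+|P_k|$. Let $\sigma\le\tau$ maximize $\Theta_k$, and let $\Theta'$ be the sum of the other $\Theta_k$, $k\le\tau$. We have $\P[\Theta_\sigma>u]\le n_0\P[\Theta_1>u]$. With $t=\lceil C\ln u\rceil$ and $C$ large,
$$\E[\tau1_{[\Theta'>u]}]\le\E[\tau1_{[\tau>t]}]+t^3\,\P[\Theta_1>u/t]^2=o(h(u)).\eqno(7)$$
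This proves {\it (i)}.

Write $Y=UX_\sigma V$ with $V=X^{(\sigma-1)}$. Let $p^g$ denote the profile $p$ with each ideal $I$ replaced by $g^{-1}Ig$, and give $Y$ the profile $P_\sigma^V$. For $f$ as in {\it (ii)}, (7) gives
$$\E f(P_\sigma^V/u)=\E\sum_{k\le\tau}f\big(P_k^{X^{(k-1)}}/u\big)+o(h(u))=\sum_{g\in G/G^\circ}\E f(P_1^g/u)+o(h(u)).$$
This proves {\it (ii)}.

Put $\psi'=\psi(U\cdot V)$. Since $G$ normalizes $A$, we have $\psi[Y]=\psi'[X_\sigma]$ and $\psi[Y,P_\sigma^V]=\psi'[X_\sigma,P_\sigma]$, up to factors $e^{\pm2\Theta'}$. For a coset $c$, let $U_{k,c}$ be the first of the products $X^{(k,t)}$, $t\ge k$, to lie in $c$. On $[\sigma=k]$, the matrix $U$ is one of the $U_{k,c}$. The pair $(X_k,P_k)$ is independent of $(U_{k,c},X^{(k-1)},1_{[\tau\ge k]})$. Summing {\it (iii)} over $k$ and $c$, we get
$$\P\big[\,|\ln(\psi'[X_\sigma]/\psi'[X_\sigma,P_\sigma])|>u\big]\le n_0^2\,o(h(u)),$$
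uniformly in $\psi$. With (7), this proves {\it (iii)}. \fdem

Now replace $Y$, with probability $1/2$, by the identity matrix with a profile made of pairs $(A,0)$. The new law is aperiodic. It satisfies {\it (i)--(iii)} with the function $n_0h/2$ and the measure $\bar\Lambda$. By \S IV.2, the theorem holds for the product of $k_n=\lfloor2n/n_0\rfloor$ such factors, with a scale equivalent to $a_n$. We take its centring constants as the $b_{n,i}$, after a bounded change if $\alpha>1$.

This product can be realized as $X^{(n')}$, where $n'=n+O_P(\sqrt n)$ by the central limit theorem. For $\psi(g)=\|gb\|$, the difference $|\ln\psi(X^{(n)})-\ln\psi(X^{(n')})|$ is at most the sum of the $N(X_k)$ between $n$ and $n'$. Choose $\alpha/2<r<\min(1,\alpha)$. Since $\E N(X_1)^r<\infty$, we have, for every $C$,
$$\sum_{|k-n|\le C\sqrt n}N(X_k)=O_P(n^{1/(2r)})=o_P(a_n).$$
Theorem I is proved. \fdem

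\bigskip
{\bf V. ON THE HYPOTHESES}

{\bf V.1. Four classes of laws.}

{\bf Proposition V.1.} {\it Conditions (i)--(iii) hold in each of the following cases.

(a) $\mu$ is strongly irreducible and satisfies (i), and the ratios $\P[\pm\ln\|X_1\|>u]/h(u)$ have finite limits, not both zero. Then $\cL_\psi=Z_1(1)$.

(b) $G$ is connected, (i) holds, the composition factors of $\R^q$ are absolutely irreducible and pairwise non-isomorphic, and the vector with coordinates $w_{ij}=\ln\max(\|e_iX_1e_j\|,\|e_iX_1e_i\|)$ is regularly varying with respect to $h$.

(c) $X_1$ is as in Corollary I(b).

(d) $A$ is any unital matrix algebra, $P_1=(I_j,w_j)_j$ is any profile satisfying (ii), and $X_1=\sum_je^{w_j}E_j$, where, given $P_1$, the $E_j$ are independent standard Gaussian vectors in the $I_j$.}

{\bf Proof.} Suppose that all non-zero elements $x$ of a subspace of $A$ generate the same ideal $I$. The linear maps $a\otimes b\mapsto axb$ are then onto $I$. By compactness, they have bounded right inverses for $\|x\|=1$. Thus, with constants independent of $\psi$ and $x$,
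$$\psi[x]\asymp\|x\|\,\|\psi\|_I.\eqno(8)$$

(a) The group $G^\circ$ is irreducible, so $A$ is simple. Applying (8) in each coset gives $\psi[X_1]\asymp\|X_1\|\|\psi\|_{X_1A}$. We take the profile $(A,\ln\|X_1\|)$.

(b) Each $e_iAe_j$ is either $0$ or the full space ${\rm Hom}(e_j\R^q,e_i\R^q)$, and its non-zero elements all generate $I_{ij}=Ae_iAe_jA$. By (8),
$$\psi[X_1]\asymp\max_{i,j}\psi[e_iX_1e_j]\asymp\max_{i,j}\|e_iX_1e_j\|\,\|\psi\|_{I_{ij}}.$$
Since $I_{ij}\subset I_{ii}$, the profile $(I_{ij},w_{ij})$ is suitable.

(c) Put $\Theta=\max_r|\ln|\xi_r||$. Then $N(X_1)\le C(1+\Theta)$, which gives {\it (i)}.

Every random matrix $E$ lies in a random subspace $W(E)$, taking countably many values, such that the conditional law of $E$ given $W(E)=W$ charges no proper subspace of $W$. To construct it, proceed by increasing dimension, and collect at each stage the subspaces charged by the part of the law not yet covered. By (1),
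$$\lim_{\eps\to0}\ \sup_\varphi\P[|\varphi(E)|<\eps\|\varphi\|_{W(E)}]=0,\eqno(9)$$
the supremum being over linear forms.

Call $r$ heavy if one of its two tail limits is positive. For such an $r$, write $X_1=\sum_{|j|\le d'}\xi_r^jE_{r,j}$, where $d'\ge1$ and the $E_{r,j}$ depend only on the other variables. As $\xi_r$ has infinite support, the curve $t\mapsto\sum_jt^jE_{r,j}$ a.s. lies in one coset of $G^\circ$. Therefore $E_{r,j}\in X_1A$, and $W(E_{r,j})\subset X_1A$ a.s. The ideals
$$I_{r,j}=X_1^{-1}A\,W(E_{r,j})\,A$$
have sum $A$, take countably many values, and are independent of $\xi_r$. We take $P_1=(I_{r,j},\,j\ln|\xi_r|)_j$, where $r$ is the heavy index maximizing $|\ln|\xi_r||$.

On $[\Theta>\eps u]$, outside probability $o(h(u))$, exactly one index satisfies $|\ln|\xi_r||>\eps u$, and it is heavy. This gives {\it (ii)}.

Both $\psi[X_1]$ and $\psi[X_1,P_1]$ are within a factor $e^{C(1+\Theta)}$ of $\|\psi\|_{X_1A}$. For the second one, use that each $K_i$ lies in some $I_{r,j}$. So, for {\it (iii)}, it suffices to show that the logarithm of their ratio is tight conditionally on $|\ln|\xi_r||>\eps u$, as $u\to\infty$, uniformly in $\psi=|\varphi|$.

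The upper bound is $\psi[X_1]\le\psi[X_1,P_1]\sum_j\|E_{r,j}\|$. For the lower bound, let $\varphi'=\varphi(a\cdot b)$, with $a,b$ in a fixed basis of $A$ contained in $A_1$. The sum $\varphi'(X_1)=\sum_j\xi_r^j\varphi'(E_{r,j})$ is in modulus at least half its largest term, unless $\ln|\xi_r|$ falls in one of boundedly many intervals of bounded length, determined by the other variables. This exception has conditional probability $o(1)$ uniformly, since the conditional law of $u^{-1}\ln|\xi_r|$ has an atomless limit. We conclude by (9) and the inequality $\|\varphi\|_{AWA}\le C_W\max_{a,b}\|\varphi'\|_W$.

(d) The law of $X_1$ has a density on $A$, so it is aperiodic with algebra $A$. Given $P_1$, the variable $\varphi(X_1)$ is Gaussian with standard deviation comparable to $|\varphi|[X_1,P_1]$. Together with the upper bound used in (c), this gives {\it (iii)} with an exponential tail.

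Likewise $e^{-\omega_i(P_1)}\pi_i(X_1)$ is Gaussian in $S_i$, with covariance bounded above and below. So the logarithm of the norm of its inverse has an exponential upper tail. Condition {\it (i)} follows from $X_1^{-1}=\sum_{k<q}(-s^{-1}r)^ks^{-1}$, where $s=\sum_i\pi_i(X_1)$ and $r=X_1-s$. \fdem

{\bf V.2. Proof of Corollary I.} (a) The Lyapunov spectrum of the induced walk is the union of its spectra on the composition factors. Hence there is only one active type $i$, and $V_i$ has multiplicity one in $\R^q$. Then $e_i\R^q$ is a simple $S_i$-module, which the nilpotent ideal $e_iRe_i$ of $e_iAe_i$ must annihilate. So $e_iRe_i=0$, and $K_iJK_i=0$ whenever $\pi_i(J)=0$. All the steps of an admissible path can thus be deleted, and the limit is $Z_i(1)$.

(b) The direct sum of the exterior powers of $X_1$ is again of the form (c). Apply Theorem I to it, jointly for the seminorms $\|g\,{\rm pr}_k\|$, where ${\rm pr}_k$ projects onto the $k$-th summand. The logarithms of the singular values are the successive differences of the $\ln\|\wedge^kX^{(n)}\|$. \fdem

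{\bf V.3. An example of cancellation.} Let $v^\perp$ be the image of $v\in\R^2$ under a quarter turn, and consider
$$X_1=\begin{pmatrix}1&{}^tv^\perp&0\\0&{\rm Id}_2&v\\0&0&1\end{pmatrix},\qquad v=\xi\theta.$$
Here $\xi>1$ satisfies $\P[\ln\xi>u]\sim h(u)$. The direction $\theta$ is independent of $\xi$, and is uniform among $s\ge2$ pairwise non-collinear unit vectors with non-zero coordinates. The corner entry of $X^{(n)}$ is
$$\sum_{k<l}\xi_k\xi_l\langle\theta_l^\perp,\theta_k\rangle.\eqno(10)$$
There is one type, and $Z=0$. As in the proof of (c), a suitable profile is $((A,0),(I_\theta,\ln\xi))$, where $I_\theta$ is the ideal generated by $X_1-1$. We have $I_\theta I_{\theta'}\ne0$ if and only if $\theta\ne\theta'$, and all triple products vanish.

Let $\Gamma_1>\Gamma_2>\dots$ be the points of a Poisson process with intensity $\alpha x^{-\alpha-1}dx$ on $]0,+\infty[$. Theorem I gives
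$$a_n^{-1}\ln\|X^{(n)}\|\longrightarrow\Gamma_1+\Gamma_{1+\nu},$$
where $\nu\ge1$ is an independent geometric variable with success probability $1-1/s$. This law depends on $s$, although the logarithms of the moduli of the four random entries are $\ln\xi+O(1)$ for every $s$.

Now let $s$ alternate between $2$ and $3$ according to the interval $[u_j,u_{j+1}[$ containing $\ln\xi$, where $u_{j+1}/u_j\to\infty$. The logarithms of the entries are still jointly regularly varying. Take $n$ such that $u_j\ll a_n\ll u_{j+1}$. With probability tending to $1$, the sum (10) is dominated by its largest non-zero term, and we find the above limit with the corresponding value of $s$. So $a_n^{-1}\ln\|X^{(n)}\|$ has two distinct limit laws.

\end{document}
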